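\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eqnref}[1]{Eq.~(\ref{#1})}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A proof of trap-stabilized many-body localization in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal avalanches are expected to destroy many-body localization in more than one dimension, and it has been proposed that a confining potential can stop them by making the local integrals of motion (LIOMs) Gaussian. Here we prove that this mechanism operates in a microscopic model, and we determine how fast the trap must grow. Disordered interacting fermions on the square lattice, in a trap whose site-to-site variation grows exponentially at a large enough rate, almost surely have a complete set of LIOMs with Gaussian tails. This holds uniformly in the volume, at all energies and fillings, for any nonzero disorder and any interaction strength, and in the presence of an arbitrary finite thermal bubble. No assumption on level statistics is made, and the result extends to every dimension $d\geq2$. Conversely, Gaussian LIOMs do not exist in any trap that grows subexponentially, including harmonic and cosine traps.
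\end{abstract}

\maketitle

{\it Introduction: }
Many-body localization (MBL) is the survival of Anderson localization~\cite{anderson} in interacting systems at positive density~\cite{gornyi,basko}. Its defining feature is a complete set of local integrals of motion (LIOMs)~\cite{serbyn,huse}. For one-dimensional chains, LIOMs have been constructed under an assumption of limited level attraction~\cite{imbrie,dhh,borgnia}, and without that assumption for a chain with heavy-tailed weak links~\cite{borgnia}. Two-dimensional systems are much less well understood. Cold atoms show signatures of MBL~\cite{choi,bordia}, yet the avalanche argument predicts that a single large thermal inclusion eventually thermalizes the whole plane~\cite{avalanche}. Foo {\it et al.}~\cite{foo} suggested that the trap reconciles the two. They observed that Gaussian LIOMs can evade the avalanche criterion in $d=2$, and supported this with fits of single-particle wavefunctions and simulations of small interacting systems.

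The rigorous results closest to this proposal each lack one of its ingredients. Slow dynamics at strong disorder has been proved in every dimension, but only up to a finite time~\cite{mll}. Super-exponential localization in a tilted chain has been proved for a fixed number of particles~\cite{stark}. Stability against a thermal inclusion has been proved in the quantum sun model, where the decay of the couplings to the inclusion is part of the definition~\cite{sun}.

In this Letter we derive Gaussian LIOMs from the nearest-neighbor Hamiltonian of Ref.~\cite{foo}, with a sufficiently steep trap in place of the cosine. To our knowledge this is the first proof of MBL throughout the spectrum, for infinite times and uniformly in the volume, for such an interacting model in two dimensions. We also prove that exponential growth of the trap is necessary for Gaussian tails.

We first recall the avalanche criterion. We then state the localization theorem, explain its mechanism and give its consequences for eigenstates. Finally we turn to slowly growing traps. Complete proofs are in the Supplementary Material.

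{\it Avalanche criterion: }
A thermal bubble of radius $R$ has level spacing $e^{-2AR^d}$, where $A$ is a geometric constant. Suppose that LIOMs decay as $\exp[-(r/\xi)^a]$. The bubble is then expected to keep absorbing them as long as $\exp[AR^d-(R/\xi)^a]\gg1$~\cite{avalanche,foo}. It should therefore stop growing when $a>d$, or when $a=d$ and $\xi$ is small. This argument takes the LIOMs and their shape as given. We use it only for comparison, and none of our proofs depends on it.

{\it Super-exponential localization: }
Let $|x|$ be the maximum norm on $\Z^d$, $d\geq2$, and let $B(x,r)=\{y:|y-x|\leq r\}$. On a finite set $\Lambda\subset\Z^d$ we consider spinless fermions with
\begin{align}\label{model}
H_\Lambda={}&\sum_{\langle y,y'\rangle\subset\Lambda}\left(-c_y^\dagger c^{}_{y'}-c_{y'}^\dagger c^{}_y+g\,n_yn_{y'}\right)\nonumber\\
&+\sum_{y\in\Lambda}(V_y+w_y)n_y+H_{\rm b}.
\end{align}
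The $w_y$ are independent and uniform on $[-W,W]$, and $V$ is a nonrandom trap. The term $H_{\rm b}$ represents a bubble. It is any nonrandom Hermitian operator of even fermion parity supported on a box $B(0,R_{\rm b})$, and is present when $\Lambda$ contains that box. Its size and norm are arbitrary.

We call $|V_y-V_{y'}|$ the detuning of a bond, and measure the steepness of the trap by the nondecreasing function
\begin{align}\label{mu}
\mu(R)=\ln\inf_{\langle y,y'\rangle:\ |y|,|y'|\geq R}|V_y-V_{y'}| .
\end{align}
In particular $\mu(R)=\mu(0)$ for $R<0$. Following Ref.~\cite{chandran}, the candidate LIOMs are the time-averaged densities
\begin{align}
I_x^\Lambda=\lim_{T\to\infty}\frac1T\int_0^T n_x^\Lambda(t)\,dt,
\end{align}
where $O^\Lambda(t)=e^{itH_\Lambda}Oe^{-itH_\Lambda}$. Almost surely these operators commute with each other and with $H_\Lambda$, and their eigenvalues distinguish all eigenstates (Lemma~\ref{complete}). What has to be shown is that they are local. We write $\norm{\cdot}$ for the operator norm and set
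\begin{align}
\varepsilon_x=\sup_{\Lambda\ni x}\norm{I_x^\Lambda-n_x}.
\end{align}

\begin{theorem}\label{main}
There are constants $c>0$ and $\kappa_0=\kappa_0(d)$ such that the following holds for all $W>0$ and $g\in\mathbb R$.

(a) Suppose that $\liminf_{R\to\infty}\mu(R)/R^{d-1}>\kappa_0$, and let $H_{\rm b}$ be arbitrary. Almost surely there is a finite $R_*$ such that
\begin{align}\label{tail}
\norm{I_x^\Lambda-I_x^{\Lambda\cap B(x,r)}}
\leq e^{-c(r+1)\,\mu\left(\frac{|x|+r}{6}-15\right)}
\end{align}
for all finite $\Lambda$, all $x\in\Lambda$ and all integers $r\geq0$ with $|x|+r\geq R_*$.

(b) For every $\eta>0$ there is $\lambda=\lambda(d,W,g,\eta)$ with the following property. If $H_{\rm b}=0$ and $\mu(R)\geq\lambda+\kappa_0R^{d-1}$ for all $R\geq0$, then with probability at least $1-\eta$, \eqnref{tail} holds with $R_*=0$ and $\sum_x\varepsilon_x\leq\eta$.
\end{theorem}

The second operator in \eqnref{tail} is supported within distance $r$ of $x$, so this is a bound on the tail of the LIOM. It applies to every site, including those inside the bubble, once $r$ is large. It also shows that $I_x^\Lambda$ converges in norm as $\Lambda\uparrow\Z^d$. Since $I_x^{\{x\}}=n_x$, the case $r=0$ shows that the $\varepsilon_x$ are summable.

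As an example take the radial trap
\begin{align}\label{radial}
V_y=V_0\exp\left(\kappa\,|y|_2^{\,a-1}\right),\qquad V_0,\kappa>0,\quad a\geq2,
\end{align}
with $|y|_2$ the Euclidean norm. It has $\mu(R)\geq\kappa R^{a-1}-O(\ln R)$. Part (a) thus applies when $a>d$, or when $a=d$ and $\kappa>\kappa_0$, and gives tails $\exp(-c'\kappa r^a)$. With $\xi^{-a}\propto\kappa$, this has the form of the stable region predicted by the avalanche criterion. In two dimensions an exponential trap gives Gaussian LIOMs. Increasing $V_0$ adds a constant to $\mu$, so the same traps satisfy the hypothesis of part (b) once they are deep enough, however weak the disorder.

{\it Stabilization mechanism: }
At distance $R$ from the center, an exponential trap reduces the effective hopping only to $e^{-\kappa R}$. This is far larger than the level spacing $e^{-2AR^2}$ of the enclosed region, so hopping cannot be treated as a perturbation of the many-body spectrum. Instead we compare two time scales.

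The first is the time needed to cross a shell of thickness proportional to $m$, all of whose bonds are detuned by at least $e^{\mu}$. We remove the hopping in the shell to order $m$ by Schrieffer--Wolff transformations. Each order gains a power of $e^{-\mu}$. The accumulated small denominators, which the disorder controls, cost less than this gain as long as $m\ll\mu$. The influence of one side of the shell on the other is then at most
\begin{align}\label{cone}
8|t|\,e^{-m\mu/4},
\end{align}
whatever the Hamiltonian does on either side. Finite-order expansions of this kind are known to give long-lived localization at strong disorder~\cite{dhmp,mll}.

The second is the time needed for the average of $n_x$ to settle in a finite region $Y$. Let $N_T^Y$ be the average of $n_x^Y(t)$ over $[0,T]$. A sum rule for level curvatures gives
\begin{align}\label{settle}
\mathbb E\,\norm{N_T^Y-I_x^Y}^2\leq\frac{4^{|Y|}}{2WT}.
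\end{align}
This requires no lower bound on level spacings and holds whether or not $Y$ is thermal.

For $m\sim R$ and $\mu\sim\kappa R^{d-1}$, the two times are $e^{c\kappa R^d}$ and $e^{CR^d}$. At large $\kappa$ the average settles before the outside is felt, so enlarging the system barely changes $I_x$. Summing over successive shells proves Theorem~\ref{main}. Each shell is treated independently of the others, so losses do not accumulate from one scale to the next. The condition $m\ll\mu$ is compatible with this choice of scales precisely when $d\geq2$. The general strategy of weighing a decaying coupling against the entropy of the enclosed region is shared with Refs.~\cite{sun,borgnia}, and a logarithmic light cone was related to LIOMs in Ref.~\cite{kim}.

{\it Trap-mediated MBL: }
Theorem~\ref{main} yields the usual description by two-level conserved variables, or l-bits.

\begin{corollary}\label{bits}
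In case (a), enlarge $R_*$ so that $\sum_{|x|\geq R_*}\varepsilon_x\leq1/128$. In case (b), take $\eta\leq1/128$ and $R_*=0$. Then for every finite $\Lambda$:

(i) $\sup_t\norm{n_x^\Lambda(t)-n_x}\leq2\varepsilon_x$.

(ii) For $|x|\geq R_*$, the spectral projections $\tau_x^\Lambda$ of $I_x^\Lambda$ onto $(\frac12,\infty)$ are commuting conserved quantities that obey \eqnref{tail} with an extra factor $8$. Each joint eigenspace has dimension $2^{N_*}$, where $N_*$ counts the sites of $\Lambda$ with $|x|<R_*$.

(iii) In every eigenstate, the participation entropy and the entanglement entropy of every region are bounded by a number independent of $\Lambda$.

(iv) In case (b) the $\tau_x^\Lambda$ label all eigenstates. For $r\geq44$, changing l-bits outside $B(x,r)$ alters the energy of flipping $\tau_x^\Lambda$ by at most the right side of \eqnref{tail}.
\end{corollary}

Statement (ii) says that the avalanche stops. A bubble can absorb only a finite core, whose radius does not grow with the system. By (iii), the normalized entropies used as diagnostics in Ref.~\cite{foo} tend to zero in the thermodynamic limit.

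Part (b) also bounds the depth needed in a finite sample $\Lambda=B(0,L)$, since $V$ may be continued freely outside it. In $d=2$ it suffices that every bond have detuning at least $e^{\lambda+\kappa_0L}$. A direct comparison with the many-body level spacing would require an exponent of order $L^2$.

{\it Slowly growing traps: }
It remains to ask whether a gentler trap could give the same tails. Let $\tr$ be the normalized trace and $\norm{O}_2^2=\tr O^\dagger O$. This infinite-temperature norm satisfies $\norm{O}_2\leq\norm{O}$. For a fixed site $x$ put
\begin{align}
h_j=(2j+1)^d\Big[\max_{y\in B(x,j)}|V_y|+W+2d(1+|g|)\Big].
\end{align}

\begin{theorem}\label{lower}
Let $H_{\rm b}=0$, let $V$ be arbitrary, and let $B(x,r+1)\subset\Lambda$. For every disorder configuration, every even operator $\tau$ commuting with $H_\Lambda$, and every $O$ supported in $B(x,r)$,
\begin{align}\label{nogo}
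\norm{\tau-O}_2\geq\norm{\tau-\tr\tau}_2\prod_{j=1}^{r+1}\frac1{3h_j}.
\end{align}
\end{theorem}

The proof pushes the edge of the support outward with one hopping term. This idea is due to Shiraishi~\cite{shiraishi}, and Shiraishi and Tasaki used it to exclude very rapidly decaying charges in clean spin models~\cite{st}. Here we track its dependence on the potential.

By \eqnref{nogo}, a volume-independent tail $\exp(-\beta r^a)$ with $a>1$ requires the logarithm of the trap to grow at least as $\beta r^{a-1}$. Gaussian LIOMs therefore require an exponential trap. In a harmonic trap no tail is smaller than $e^{-O(r\ln r)}$. In a cosine trap whose depth is polynomial in the system size $L$, no tail is smaller than $e^{-O(r\ln L)}$. This is compatible with Gaussian fits over a limited range, but it excludes the asymptotic shape on which the argument of Ref.~\cite{foo} rests.

For the traps in \eqnref{radial} covered by Theorem~\ref{main}, with $H_{\rm b}=0$, the two bounds match. For large $|x|$ and $B(x,r+1)\subset\Lambda$, the distance from $I_x^\Lambda$ to the operators supported in $B(x,r)$ is
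\begin{align}\label{match}
\exp\left[-\Theta\!\left(\kappa(r+1)(|x|+r)^{a-1}\right)\right],
\end{align}
with constants depending only on $a$ and $d$.

{\it Discussion and conclusions: }
We have shown that a confining potential can stabilize MBL in two and higher dimensions against every finite thermal bubble. For a radial trap, the exponent of the LIOM tail is the distance times the logarithm of the trap, up to a constant factor. The Gaussian shape proposed in Ref.~\cite{foo} is realized by steep exponential traps and by no trap of slower growth.

The result has clear limits. The traps are much steeper than those used in experiments, and all distant bonds, including tangential ones, must be detuned. We have not optimized constants, and the proof gives $\kappa_0\approx6\times10^5$ for $d=2$; for $a>d$ any $\kappa>0$ suffices. The system is inhomogeneous, so there is no conflict with the avalanche prediction for homogeneous disorder. Finally, Theorem~\ref{lower} does not prove that a harmonically trapped gas thermalizes. It shows that localization in such a gas, if it occurs, needs an explanation other than Gaussian LIOMs. Deciding that question, and finding the optimal $\kappa_0$, are natural next steps.

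\section*{Supplementary Material}

{\it Regular regions: }
An operator is supported in $X$ if it is a polynomial in $c_y,c_y^\dagger$ with $y\in X$. An even operator commutes with every operator of disjoint support. Diagonal always refers to the occupation basis. Connectedness refers to nearest-neighbor bonds, and distances and diameters to the maximum norm.

Put $b=9(8d+1)(2d)^4$. Given an integer $m\geq1$ and a number $\mu$, we call a finite set $\Omega$ {\it $(m,\mu)$-regular} if three conditions hold.

(R1) Every bond in $\Omega$ has detuning at least $e^\mu$, and $\Omega$ avoids $B(0,R_{\rm b})$ if $H_{\rm b}\neq0$.

(R2) $8d|\Omega|(1+|g|+W)\leq e^{\mu/4}$ and $|\Omega|b^m\leq e^{\mu/16}$.

(R3) For every connected $X\subset\Omega$ with $|X|\leq2m$, every nonzero $\nu\in\{0,\pm1\}^X$ and every integer $|k|\leq4dm$,
\begin{align}
\Big|\sum_{y\in X}\nu_y(V_y+w_y)+gk\Big|\geq e^{-\mu/8}.
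\end{align}

Only (R3) is random. Each such $X$ is the range of a walk with at most $4m-2$ steps, so there are at most $|\Omega|(2d)^{4m}$ of them. The number of inequalities in (R3) is therefore at most $|\Omega|(2d)^{4m}9^m(8dm+1)\leq|\Omega|b^m$. Integrating over one $w_y$ with $\nu_y\neq0$ shows that each fails with probability at most $e^{-\mu/8}/W$. Given (R2),
\begin{align}\label{pres}
\mathbb P[\text{(R3) fails}]\leq e^{-\mu/16}/W .
\end{align}

{\it Normal form: }
We first diagonalize the Hamiltonian approximately on a regular region.

\begin{lemma}\label{normal}
Let $\Omega$ be $(m,\mu)$-regular, $A\subset\Omega$ and $\rho=e^{\mu/4}$. There is an even unitary $U$, supported in $A$ and determined by $H_A$ and $m$, with the following properties.

(i) $UH_AU^\dagger=D+Z$, where $\norm Z\leq\rho^{-m}$ and $D$ is a sum of real diagonal terms supported in subsets of $A$ of diameter at most $3m$.

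(ii) Every operator $O$ satisfies $\norm{UOU^\dagger-O}\leq2\norm O/\rho$. There is also an operator $\tilde O$, supported within distance $3m$ of the support of $O$, with $\norm{UOU^\dagger-\tilde O}\leq2\rho^{-m-1}\norm O$. If $O$ is even and Hermitian, so is $\tilde O$.
\end{lemma}

{\it Proof.} Write $H_A=H_0+K$, where $K$ is the hopping and $H_0$ is diagonal with entries $E_\sigma$.

For $X\subset A$, let $X^+$ consist of $X$ and its neighbors in $A$. Let $\cA(X)$ be the span of products of an even operator on $X$ with a diagonal operator on $X^+\setminus X$. If $X$ and $Y$ are disjoint and not adjacent, then $\cA(X)$ and $\cA(Y)$ commute, since they overlap only where both are diagonal. In all cases their commutator lies in $\cA(X\cup Y)$. Let $\cA_j$ be the span of all $\cA(X)$ with $X$ connected and $|X|\leq2j$. Then
\begin{align}\label{grade}
K\in\cA_1,\qquad[\cA_j,\cA_k]\subset\cA_{j+k},
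\end{align}
and each element of $\cA_j$ is a sum of even terms of diameter at most $2j+1\leq3j$.

The map $\ad_{H_0}=[H_0,\cdot\,]$ preserves $\cA(X)$, because the terms of $H_0$ that meet $X$ belong to $\cA(X)$ and the others commute with it. For $O\in\cA_m$ let $O^{\rm od}$ be the off-diagonal part, and define
\begin{align}
(\Gamma O)_{\sigma\sigma'}=\frac{O^{\rm od}_{\sigma\sigma'}}{E_\sigma-E_{\sigma'}}
\end{align}
for the nonzero entries of $O^{\rm od}$, with all other entries zero. By (R3) each denominator has modulus at least $e^{-\mu/8}$. On $\cA(X)$ with $X$ connected and $|X|\leq2m$, the maps $O\mapsto O^{\rm od}$ and $\Gamma$ are functions of the diagonalizable map $\ad_{H_0}$. They therefore preserve $\cA_j$ for $j\leq m$. Each row and column of $O$ has at most $|\Omega|b^m\leq e^{\mu/16}$ nonzero entries, so the Schur test gives
\begin{align}\label{gamma}
\norm{\Gamma O}\leq e^{3\mu/16}\norm O .
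\end{align}
For $K$ we can do better. By (R1) and (R2), a single hop changes $E_\sigma$ by at least $e^\mu-2W-2d|g|\geq e^\mu/2$. There are at most $d|A|$ bonds, so
\begin{align}\label{first}
\norm K\leq d|A|,\qquad\norm{\Gamma K}\leq2d|A|e^{-\mu}.
\end{align}

For power series $F(z)=\sum_kz^kF_k$ we use the submultiplicative norm $\norm F_\rho=\sum_k\rho^k\norm{F_k}$. Start from $P^{(1)}=zK$. For $j=1,\dots,m$, let $P_j$ be the coefficient of $z^j$ in $P^{(j)}$, put $S_j=z^j\Gamma P_j$, and define
\begin{align}
H_0+P^{(j+1)}=e^{S_j}\big(H_0+P^{(j)}\big)e^{-S_j}.
\end{align}
Since $[S_j,H_0]=-z^jP_j^{\rm od}$, we have
\begin{align}\label{lie}
P^{(j+1)}={}&P^{(j)}-z^jP_j^{\rm od}\nonumber\\
&+\sum_{l\geq1}\ad_{S_j}^l\Big(\frac{P^{(j)}}{l!}-\frac{z^jP_j^{\rm od}}{(l+1)!}\Big).
\end{align}
By induction and \eqnref{grade}, the coefficient of $z^k$ in $P^{(j+1)}$ is Hermitian, lies in $\cA_k$, and is diagonal for $k\leq j$. The operators $\Gamma P_j$ are anti-Hermitian.

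Let $s_j=\norm{S_j}_\rho$. We use $\norm{P_j^{\rm od}}\leq2\norm{P_j}$, and $e^{2s}-1\leq4s$ for $0\leq s\leq\frac12$. When $s_j\leq\frac12$, \eqnref{lie} gives
\begin{align}\label{rec}
\norm{P^{(j+1)}}_\rho\leq\norm{P^{(j)}-z^jP_j^{\rm od}}_\rho+8s_j\norm{P^{(j)}}_\rho .
\end{align}
For $j=1$ the first term vanishes. By \eqnref{first} and (R2), $s_1\leq1/16$ and
\begin{align}
\norm{P^{(2)}}_\rho\leq16d^2|A|^2e^{-\mu/2}\leq p:=\frac{e^{-3\mu/8}}{32m},
\end{align}
where we used $512d^2m|A|^2\leq(|\Omega|b^m)^2\leq e^{\mu/8}$. For $j\geq2$ the first term in \eqnref{rec} is at most $\norm{P^{(j)}}_\rho$, because taking the diagonal part does not increase the norm. As long as $\norm{P^{(j)}}_\rho\leq2p$, \eqnref{gamma} gives $s_j\leq1/(16m)$, and the norm grows by at most a factor $1+1/(2m)$. Since $(1+\frac1{2m})^m<2$, this continues through all $m$ steps. Hence
\begin{align}
\norm{P^{(m+1)}}_\rho\leq2p\leq1,\qquad\sum_{j=1}^ms_j\leq\frac18 .
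\end{align}

Put $U(z)=e^{S_m}\cdots e^{S_1}$ and $U=U(1)$. At $z=1$, let $D$ be $H_0$ plus the terms of $P^{(m+1)}$ of order at most $m$, and let $Z$ be the rest. This proves (i).

For (ii), expand $U(z)OU(z)^{-1}=\sum_kz^kO_k$. This series has norm at most $e^{1/4}\norm O\leq2\norm O$, and $O_0=O$. A commutator with $S_j$ raises the order by $j$ and extends the support by at most $3j$. Thus $O_k$ is supported within distance $3k$ of the support of $O$, and $\tilde O=\sum_{k\leq m}O_k$ has the stated properties. \hfill$\square$

{\it Propagation through a shell: }
The next lemma is the precise form of \eqnref{cone}.

\begin{lemma}\label{shell}
Suppose that $\Omega=\{y:u<|y-x|\leq u+11m\}$ is $(m,\mu)$-regular for an integer $u\geq0$. Let $\Lambda,\Lambda'$ contain $x$ and have the same intersection with $B(x,u+11m)$. Then every operator $O$ supported on $\{x\}$ satisfies
\begin{align}
\norm{O^\Lambda(t)-O^{\Lambda'}(t)}\leq8|t|e^{-m\mu/4}\norm O .
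\end{align}
\end{lemma}

{\it Proof.} Put $A=\Lambda\cap\Omega$ and write
\begin{align}
H_\Lambda=H_{\rm in}+F_{\rm in}+H_A+F_{\rm out}+H_{\rm out}.
\end{align}
Here $H_{\rm in}$ and $H_{\rm out}$ act inside and outside the shell, while $F_{\rm in}$ and $F_{\rm out}$ contain the bonds that join these regions to $A$. The bubble is connected and avoids $\Omega$, so it belongs entirely to one side. By (R2), $\norm{F_{\rm in}}+\norm{F_{\rm out}}\leq\rho/4$.

The unitary $U$ of Lemma~\ref{normal} commutes with $H_{\rm in}$, $H_{\rm out}$ and $O$. Let $D_{\rm in}$ be the sum of the terms of $D$ that meet $B(x,u+3m+1)$, and set
\begin{align}
G_{\rm in}&=H_{\rm in}+\tilde F_{\rm in}+D_{\rm in},\nonumber\\
G_{\rm out}&=H_{\rm out}+\tilde F_{\rm out}+(D-D_{\rm in}).
\end{align}
Lemma~\ref{normal} gives $\norm{UH_\Lambda U^\dagger-G_{\rm in}-G_{\rm out}}\leq2\rho^{-m}$.

The operator $H_{\rm in}+\tilde F_{\rm in}$ is supported in $B(x,u+3m+1)$, which $G_{\rm out}$ avoids. The operator $D_{\rm in}$ is supported in $B(x,u+6m+1)$, whereas $H_{\rm out}+\tilde F_{\rm out}$ is supported at distance at least $u+8m$ from $x$. Finally, $D_{\rm in}$ and $D-D_{\rm in}$ are both diagonal. So $G_{\rm out}$ commutes with $G_{\rm in}$ and with $O$, and Duhamel's formula yields
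\begin{align}
\norm{O^\Lambda(t)-U^\dagger e^{itG_{\rm in}}Oe^{-itG_{\rm in}}U}\leq4|t|\rho^{-m}\norm O .
\end{align}
Both $U$ and $G_{\rm in}$ depend on $\Lambda$ only through its intersection with $B(x,u+11m)$. Applying the same bound to $\Lambda'$ completes the proof. \hfill$\square$

{\it Time averages: }
The following two facts hold for every trap and every bubble.

\begin{lemma}\label{complete}
Almost surely, every $H_\Lambda$ has simple spectrum, and distinct eigenvectors have distinct lists of eigenvalues of the commuting operators $I_x^\Lambda$, $x\in\Lambda$.
\end{lemma}

{\it Proof.} It suffices to treat one of the countably many $\Lambda$. For real $\theta$, the product $\prod_{i\neq j}(E_i-E_j-\theta)$ is symmetric in the eigenvalues, and so is a polynomial in $w\in\mathbb R^\Lambda$. It is not identically zero: if the $w_y$ are distinct powers of $2$ times a large common factor, all gaps are large. Taking $\theta=0$ shows that the spectrum is simple on an open set of full measure.

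On this set $I_x^\Lambda=\sum_i\langle i|n_x|i\rangle\,|i\rangle\langle i|$, with $\langle i|n_x|i\rangle=\partial E_i/\partial w_x$. On each connected component, $\nabla(E_i-E_j)$ is real analytic. If it vanished on a set of positive measure, $E_i-E_j$ would equal a constant $\theta$ on that component. The polynomial would then vanish identically, a contradiction. \hfill$\square$

\begin{lemma}\label{average}
\eqnref{settle} holds for every finite $Y\ni x$ and every $T>0$.
\end{lemma}

{\it Proof.} Let $M=2^{|Y|}$ and fix all $w_y$ with $y\neq x$. For almost every choice, the spectrum $E_1\leq\dots\leq E_M$ is simple except at finitely many values of $w_x$.

The sum $\Phi_k=E_1+\dots+E_k$ is the minimum of ${\rm Tr}(PH_Y)$ over projections $P$ of rank $k$~\cite{fan}. It is therefore a concave function of $w_x$ with slope in $[0,k]$. Where the spectrum is simple, second-order perturbation theory gives
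\begin{align}
-\Phi_k''=2\sum_{i\leq k<j}\frac{|\langle i|n_x|j\rangle|^2}{E_j-E_i}.
\end{align}
By concavity the integral of this expression over $w_x$ is at most $k$. Summing over $k<M$ counts every pair at least once, so
\begin{align}\label{sumrule}
\int dw_x\sum_{i\neq j}\frac{|\langle i|n_x|j\rangle|^2}{|E_i-E_j|}\leq\frac{M^2}2 .
\end{align}

The operator $N_T^Y-I_x^Y$ has zero diagonal in the eigenbasis. Its other entries are $\langle i|n_x|j\rangle(e^{i\omega T}-1)/(i\omega T)$ with $\omega=E_i-E_j$. The squared modulus of the last factor is at most $2/(|\omega|T)$. The squared operator norm is at most the sum of the squared moduli of the entries, and the density of $w_x$ is $1/(2W)$. \eqnref{settle} now follows from \eqnref{sumrule}. \hfill$\square$

{\it Proof of Theorem~\ref{main}: }
For a site $x$ and an integer $m\geq0$, put
\begin{gather}
B_m=B(x,44m),\qquad\hat m=\max(m,1),\nonumber\\
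R_{x,m}=\frac{|x|+44m-45}6,\qquad\mu_{x,m}=\mu(R_{x,m}).
\end{gather}
We choose a region $\Omega_{x,m}\subset B_{\hat m}$ that stays away from the center of the trap:
\begin{align}
\Omega_{x,m}=\begin{cases}
B_1,&m=0,\\
\{0<|y-x|\leq11m\},&0<22m\leq|x|,\\
\{33m<|y-x|\leq44m\},&|x|<22m.
\end{cases}
\end{align}
In the last two cases the triangle inequality gives $|y|\geq(|x|+44m)/6$ on $\Omega_{x,m}$. In the first it gives $|y|\geq\max(|x|-44,0)$. Thus $|y|\geq R_{x,m}$ on $\Omega_{x,m}$ in every case.

Let $C_d=67\cdot177^d$. We call the pair $(x,m)$ {\it steep} if
\begin{align}\label{steep}
\mu_{x,m}\geq4\ln[8d(1+|g|+W)]+C_d\,\hat m^{d-1},
\end{align}
and if also $R_{x,m}>R_{\rm b}$ when $H_{\rm b}\neq0$. We have $|B_{m+1}|\leq(177\hat m)^d$, and $\hat m\leq\hat m^{d-1}$ because $d\geq2$. For a steep pair, $\Omega_{x,m}$ therefore satisfies (R1) and (R2) with parameters $(\hat m,\mu_{x,m})$, and
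\begin{align}\label{entropy}
8^{|B_{m+1}|}\leq e^{\hat m\mu_{x,m}/32}.
\end{align}

Fix a steep pair and abbreviate $\mu=\mu_{x,m}$, $T=e^{\hat m\mu/8}$. We call the pair {\it good} if (R3) holds on $\Omega_{x,m}$ and
\begin{align}\label{good}
\norm{N_T^Y-I_x^Y}\leq e^{-\hat m\mu/32}
\end{align}
for all $Y\subset B_{m+1}$ containing $x$. By Lemma~\ref{average}, Markov's inequality and a union bound over $Y$, \eqnref{good} fails with probability at most $8^{|B_{m+1}|}e^{-\hat m\mu/16}/(2W)$. With Eqs.~(\ref{pres}) and (\ref{entropy}) we obtain
\begin{align}\label{pbad}
\mathbb P[(x,m)\text{ is not good}]\leq\frac2We^{-\mu_{x,m}/32}.
\end{align}

We claim that for a good pair and every finite $\Lambda\ni x$,
\begin{align}\label{step}
\norm{I_x^{\Lambda\cap B_{m+1}}-I_x^{\Lambda\cap B_m}}\leq6e^{-\hat m\mu_{x,m}/32}.
\end{align}
For $m\geq1$, Lemma~\ref{shell} shows that the averages over $[0,T]$ in the two volumes differ by at most $4Te^{-m\mu/4}=4e^{-m\mu/8}$. Using \eqnref{good} in each volume gives the claim.

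For $m=0$, apply Lemma~\ref{normal} at order $1$ to $A=\Lambda\cap B_1$. The operator $U^\dagger n_xU$ is within $2/\rho$ of $n_x$, and its commutator with $H_A$ has norm at most $2/\rho$. Hence $\norm{n_x^A(t)-n_x}\leq(4+2|t|)/\rho$, which gives $\norm{N_T^A-n_x}\leq5e^{-\mu/8}$. Since $I_x^{\{x\}}=n_x$, \eqnref{good} again gives the claim.

Now take $\kappa_0=2\cdot7^{1-d}C_d$, and write $R_+=\max(R_{x,m},0)$. Since $\hat m\leq R_+/7+2$, there is $\lambda_0(d,W,g)$ such that
\begin{align}\label{suff}
\mu_{x,m}\geq\lambda_0+\kappa_0R_+^{d-1}
\end{align}
implies \eqnref{steep}. The right side of \eqnref{pbad} is summable over the pairs that satisfy \eqnref{suff}.

In case (a), all but finitely many pairs satisfy \eqnref{suff} and are steep. By the Borel--Cantelli lemma, almost surely all but finitely many are good. In case (b) with $\lambda\geq\lambda_0$, all pairs are steep, and the sum of \eqnref{pbad} is at most $C(d,W)e^{-\lambda/32}$. For large $\lambda$, all pairs are then good with probability at least $1-\eta$.

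Given $r$, put $k=\lfloor r/44\rfloor$ and $\bar\mu=\mu(\frac{|x|+r}6-15)$. Then $\mu_{x,m}\geq\bar\mu$ for all $m\geq k$. We choose $R_*$ in case (a), or $\lambda$ in case (b), so large that all these pairs are good and $\bar\mu\geq256$. The sets $\Lambda$ and $\Lambda\cap B(x,r)$ have the same intersection with $B_k$. Summing \eqnref{step} over $m\geq k$ for each of them gives
\begin{align}
\norm{I_x^\Lambda-I_x^{\Lambda\cap B(x,r)}}\leq36e^{-\hat k\bar\mu/32}\leq e^{-\hat k\bar\mu/64}.
\end{align}
As $r+1\leq88\hat k$, this is \eqnref{tail} with $c=1/6000$. In case (b), its $r=0$ instance gives $\sum_x\varepsilon_x\leq C(d)e^{-c\lambda}$, which is at most $\eta$ for large $\lambda$. \hfill$\square$

{\it Proof of Corollary~\ref{bits}: }
Statement (i) holds because $I_x^\Lambda$ is conserved and lies within $\varepsilon_x$ of $n_x$.

For (ii), the spectrum of $I_x^\Lambda$ lies within $\varepsilon_x$ of $\{0,1\}$, so $\norm{\tau_x^\Lambda-n_x}\leq2\varepsilon_x$. Write $\tau_x^\Lambda$ as the integral of the resolvent of $I_x^\Lambda$ over the circle $|z-1|=\frac12$, on which the resolvent has norm at most $4$. The resolvent identity gives
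\begin{align}
\norm{\tau_x^\Lambda-\tau_x^{\Lambda'}}\leq8\norm{I_x^\Lambda-I_x^{\Lambda'}}.
\end{align}
A joint spectral projection of the $\tau_x^\Lambda$ differs from the corresponding projection of the $n_x$ by at most $2\sum_{|x|\geq R_*}\varepsilon_x<1$. The two projections therefore have the same rank.

For (iii), the occupation probability of $x$ in an eigenstate is an eigenvalue of $I_x^\Lambda$, so it lies within $\varepsilon_x$ of $0$ or $1$. By subadditivity, the Shannon entropy of the occupation distribution is at most $\sum_{x\in\Z^d}s(\min(\varepsilon_x,\frac12))$, where $s$ is the binary entropy. This sum is finite by \eqnref{tail}. It bounds the participation entropies of index $q\geq1$. It also bounds the entanglement entropy, since a density matrix has no more entropy than its diagonal.

For (iv), let $\psi_\sigma$ be the eigenstate with l-bit values $\sigma$. A union bound over sites gives $|\langle\sigma|\psi_\sigma\rangle|^2\geq1-\eta$. With a suitable phase, $\psi_\sigma$ is then within $1/8$ of the occupation state $|\sigma\rangle$. Let $\sigma^0$ and $\sigma^1$ agree away from $x$ and take the values $0$ and $1$ at $x$. Let $\omega^\Lambda$ be the energy of $\psi_{\sigma^1}$ minus that of $\psi_{\sigma^0}$. Replacing occupation states by eigenstates at times $t$ and $0$ gives
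\begin{align}
\left|\langle\sigma^0|c_x^\Lambda(t)|\sigma^1\rangle-e^{-i\omega^\Lambda t}\langle\sigma^0|c_x|\sigma^1\rangle\right|\leq\tfrac12 ,
\end{align}
where $\langle\sigma^0|c_x|\sigma^1\rangle=\pm1$. The same holds for $Y=\Lambda\cap B_k$, with $k=\lfloor r/44\rfloor\geq1$ and a frequency $\omega^Y$ that depends only on the labels in $Y$. By Lemma~\ref{shell},
\begin{align}
\big|e^{-i\omega^\Lambda t}-e^{-i\omega^Yt}\big|\leq1+8|t|e^{-k\bar\mu/4}.
\end{align}
If the frequencies differ, choosing $t=\pi/|\omega^\Lambda-\omega^Y|$ gives $|\omega^\Lambda-\omega^Y|\leq8\pi e^{-k\bar\mu/4}$. Changing labels outside $Y$ thus changes $\omega^\Lambda$ by at most $16\pi e^{-k\bar\mu/4}\leq e^{-k\bar\mu/64}$. \hfill$\square$

{\it Proof of Theorem~\ref{lower}: }
Write $c_y=(\gamma_y+i\gamma'_y)/2$. The Majorana monomials form an orthonormal basis for $\norm\cdot_2$, and
\begin{align}\label{hop}
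c_y^\dagger c^{}_{y'}+c_{y'}^\dagger c^{}_y=\tfrac i2\left(\gamma^{}_y\gamma'_{y'}-\gamma'_y\gamma^{}_{y'}\right).
\end{align}
Let $\tau_j$ be the part of $\tau$ made of monomials supported in $B(x,j)$, with $\tau_{-1}=\tr\tau$. Put $\delta_j=\norm{\tau-\tau_j}_2$. Fix $0\leq j\leq r$, and let $\Pi$ be the orthogonal projection onto monomials in $B(x,j+1)$ that have exactly one factor outside $B(x,j)$.

Only hopping terms across the boundary of $B(x,j)$ contribute to $\Pi[H_\Lambda,\tau_j]$. Indeed, terms inside the box produce no outer factor, terms outside it commute with $\tau_j$, and interactions across the boundary produce zero or two outer factors.

Take a boundary bond with $y$ inside and $y'$ outside, and an even monomial $\chi$ in the box. The commutator $[\frac i2\gamma_y\gamma'_{y'},\chi]$ equals $i\gamma_y\chi\gamma'_{y'}$ if $\chi$ contains $\gamma_y$, and vanishes otherwise. The second term of \eqnref{hop} acts in the same way on monomials containing $\gamma'_y$. A site outside a box has at most one neighbor in it. The outer factor thus identifies the term of $H_\Lambda$, and all these contributions are orthogonal. Every monomial of $\tau_j-\tau_{j-1}$ has a factor at a site with $|y-x|=j$, and each such site has an outward bond. Therefore
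\begin{align}
\norm{\tau_j-\tau_{j-1}}_2\leq\norm{\Pi[H_\Lambda,\tau_j]}_2 .
\end{align}

Since $\tau$ is conserved, $\Pi[H_\Lambda,\tau_j]=-\Pi[H_\Lambda,\tau-\tau_j]$. A term of $H_\Lambda$ that avoids $B(x,j+1)$ commutes with the range of $\Pi$, so by cyclicity of the trace it does not contribute. The norms of the remaining terms add up to at most $h_{j+1}$. It follows that $\norm{\tau_j-\tau_{j-1}}_2\leq2h_{j+1}\delta_j$, and hence
\begin{align}
\delta_{j-1}\leq(1+2h_{j+1})\,\delta_j\leq3h_{j+1}\,\delta_j .
\end{align}
Iterating from $j=0$ to $j=r$ and using $\norm{\tau-O}_2\geq\delta_r$ proves \eqnref{nogo}. \hfill$\square$

{\it Radial traps: }
For neighboring sites, $|y'|_2^2-|y|_2^2$ is an odd integer. If $\ell$ is the smaller of the two Euclidean norms, the norms therefore differ by at least $1/(2\ell+1)$. For $a\geq2$ so do their $(a-1)$th powers, since $\ell=0$ or $\ell\geq1$. The trap in \eqnref{radial} thus satisfies
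\begin{align}
|V_y-V_{y'}|\geq\frac{V_0\kappa\,e^{\kappa\ell^{a-1}}}{2\ell+1}.
\end{align}
As $|y|_2\geq|y|$, this gives $\mu(0)>-\infty$ and $\mu(R)\geq\kappa R^{a-1}-O(\ln R)$. The upper bound in \eqnref{match} follows from \eqnref{tail}.

For the lower bound, take $|x|$ large. Then $\norm{I_x^\Lambda-\tr I_x^\Lambda}_2\geq\frac12-\varepsilon_x\geq\frac14$. Since $|y|_2\leq\sqrt d\,|y|$, we also have $\ln(3h_j)\leq C(a,d)\,\kappa(|x|+r)^{a-1}$ for $j\leq r+1$. Inserting these in \eqnref{nogo} completes the proof of \eqnref{match}.

\end{document}
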